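\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}

\begin{document}

\title{Homogeneous Einstein manifolds with large Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the gap theorem of B\"ohm, Lafuente and Simon, every homogeneous Riemannian $n$-manifold satisfies $|\Rm|\leq\kappa(n)|\Ric|$. We show that the constant cannot be chosen independently of the dimension. In fact $\kappa(n)\geq\sqrt{n}/(\log n)^C$ for large $n$, even for compact Einstein manifolds. The examples are invariant Einstein metrics on $\SO(m+2)^{N-1}/\SO(m)$. They have sectional curvatures of both signs which are as large as the scalar curvature, up to a power of $\log n$. We obtain them by perturbing a homogeneous minimal hypersurface in a product of orthogonal groups and spheres.
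\end{abstract}
\maketitle

\section{Introduction}\label{se1}

A Riemannian manifold is called homogeneous if its isometries act transitively, and Einstein if
$$\Ric=\lambda g$$
for a constant $\lambda$. General references for manifolds with both properties are \cite{Be,BWZ}. A basic theorem of Alekseevskii and Kimel'fel'd \cite{AK} says that a homogeneous manifold with $\Ric=0$ is flat. B\"ohm, Lafuente and Simon \cite{BLS} proved a quantitative version: for each $n$ there is a finite constant $\kappa(n)$ such that
\begin{equation}\label{1.1}
|\Rm|\leq\kappa(n)\,|\Ric|
\end{equation}
on all homogeneous $n$-manifolds, where $|\cdot|$ is the Hilbert--Schmidt norm. Equivalently, the Weyl tensor satisfies $|W|\leq(1-\varepsilon(n))|\Rm|$ for some $\varepsilon(n)>0$. This gap theorem underlies their Type I and Type III estimates for homogeneous Ricci flows. From now on, $\kappa(n)$ and $\varepsilon(n)$ denote the best constants.

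The proof in \cite{BLS} is a compactness argument, and it leaves open how the constants depend on $n$. Since $|\Rm|^2-|W|^2$ is comparable to $|\Ric|^2/n$, the gap $\varepsilon(n)$ is comparable to $1/(n\kappa(n)^2)$, and it tends to zero for trivial reasons. The question is therefore whether $\kappa(n)$ is bounded, that is, whether the theorem of Alekseevskii and Kimel'fel'd is stable uniformly in the dimension. Familiar examples suggest that it might be. For instance, all symmetric spaces satisfy $|\Rm|\leq\sqrt2\,|\Ric|$, and we know of no earlier family of homogeneous spaces on which the ratio is unbounded.

We answer this question in the negative, already for Einstein metrics. Consider the spaces
$$M_{m,N}=\SO(m+2)^{N-1}/\SO(m),$$
where $\SO(m)$ is embedded diagonally. Our main result is the following. {\em There is an absolute constant $C_0$ such that, if $N\geq10$ and $m\geq(C_0\log N)^{C_0}$, then $M_{m,N}$ carries an invariant metric $\gt$ whose Ricci tensor and sectional curvatures satisfy}
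\begin{equation}\label{1.2}
\Ric=\frac14\,\gt,\qquad \max\sec\geq\frac{N}{100m},\qquad \min\sec\leq-\frac{N}{100m}.
\end{equation}
{\em Consequently, there is an absolute constant $C$ such that in every sufficiently large dimension $n$ there is a compact simply connected homogeneous Einstein manifold with $\scal>0$ and}
\begin{equation}\label{1.3}
\max\sec\geq\frac{\scal}{(\log n)^C},\qquad \min\sec\leq-\frac{\scal}{(\log n)^C}.
\end{equation}
For an Einstein metric, $\scal=\sqrt n\,|\Ric|$ and $|\Rm|^2-|W|^2=2\,\scal^2/(n(n-1))$. Hence \eqref{1.3} gives
\begin{equation}\label{1.4}
\kappa(n)\geq\frac{\sqrt n}{(\log n)^C}\qquad\text{and}\qquad\varepsilon(n)\leq\frac{2(\log n)^{2C}}{n(n-1)}
\end{equation}
for large $n$. These metrics shrink homothetically under the Ricci flow, so they also show that the Type I constant of homogeneous flows grows at least like $n/(\log n)^C$, even when it is measured by sectional curvature. We do not prove a matching upper bound, and we do not know whether the exponent $1/2$ in \eqref{1.4} is optimal.

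The construction starts from a realization of $M_{m,N}$ as a minimal hypersurface in a long product of groups and spheres. This is a finite-dimensional counterpart of the isoparametric orbits of path groups in Hilbert space studied by Pinkall and Thorbergsson \cite{PT} and by Terng \cite{Te}; see \cite{KT} for minimal orbits. The device of lengthening an action by inserting group factors appears in the work of Kollross \cite{Ko}. Other Einstein metrics on diagonal quotients of products were found in \cite{CNN,LW}.

All nonzero principal curvatures of our hypersurface have multiplicity at least $m$. By the Gauss equation, this makes its Ricci tensor small compared with its curvature tensor, and an explicit computation already gives $\kappa(n)\geq cn^{1/10}$. We present this case separately, because it answers the question and supplies the formulas needed later. To reach \eqref{1.2} we must remove Ricci eigenvalues of size $N/m$, where $N$ is much larger than any fixed power of $m$. This is possible because, to leading order in $1/m$, the linearized Einstein equation is a triangular system which can be solved in closed form.

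Section~\ref{se2} introduces the spaces and a formula for the covariant derivatives of invariant tensors. Section~\ref{se3} treats the induced metric. In Section~\ref{se4} we construct the Einstein metrics and prove \eqref{1.2} and \eqref{1.3}.

\section{The spaces and their normalization}\label{se2}

Throughout, $m\geq5$ and $N\geq10$. Let $F=\SO(m+2)$, let $\ff$ be its Lie algebra and let $Q$ be the negative of the Killing form. The matrices
$$E_{ij}=\frac{e_ie_j^T-e_je_i^T}{\sqrt{2m}},\qquad 1\leq i<j\leq m+2,$$
form an orthonormal basis, which we also write as $\{E_a\}$. We set $f_{abc}=Q([E_a,E_b],E_c)$. The bracket of two basis vectors is either zero or $\pm(2m)^{-1/2}$ times a basis vector. We split $\ff$ into four {\em types}:
$$\ff_0=\Span\{E_{ij}\},\quad \ff_1=\Span\{E_{1j}\},\quad \ff_2=\Span\{E_{2j}\},\quad \ff_3=\R E_{12},$$
where $i,j\geq3$. If $E_b\in\ff_\be$, then
\begin{equation}\label{2.1}
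\sum_{E_a\in\ff_\al,\;E_c\in\ff_\ga}f_{abc}f_{ab'c}=p^\be_{\al\ga}\,\delta_{bb'},\qquad\sum_{\al,\ga}p^\be_{\al\ga}=1.
\end{equation}
The numbers $p^\be_{\al\ga}$ are symmetric in $\al,\ga$, and up to this symmetry the nonzero ones are
\begin{equation}\label{2.2}
\begin{gathered}
p^0_{00}=\frac{m-2}{m},\qquad p^1_{01}=p^2_{02}=\frac{m-1}{2m},\qquad p^3_{12}=\frac12,\\
p^0_{11}=p^0_{22}=\frac1m,\qquad p^1_{23}=p^2_{13}=\frac1{2m}.
\end{gathered}
\end{equation}

We give $F$ the bi-invariant metric $Q$, and we give the unit sphere $\Sph\subset\R^{m+2}$ the round metric of curvature $1/(4m)$. Both have Einstein constant $1/4$, and hence so does the product with $N$ factors
$$\Mb=\Sph\times F^{N-2}\times\Sph.$$
Inside it we consider
$$M=\{(y,g_2,\dots,g_{N-1},y')\in\Mb:\ \langle g_{N-1}\cdots g_2\,y,\,y'\rangle=0\}.$$
An element $(x_1,\dots,x_{N-1})\in F^{N-1}$ acts isometrically on $\Mb$ by
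$$y\mapsto x_1y,\qquad g_s\mapsto x_sg_sx_{s-1}^{-1},\qquad y'\mapsto x_{N-1}y'.$$
This action preserves $M$. It is transitive on $M$, since we can first move all $g_s$ to the identity and then move the orthonormal pair $(y,y')$ to $(e_1,e_2)$. The stabilizer of $o=(e_1,1,\dots,1,e_2)$ is the diagonal $\SO(m)$. Thus $M=M_{m,N}$, and
\begin{equation}\label{2.3}
\dim M\leq(N-1)\dim\ff\leq(N-1)m^2.
\end{equation}

Let $G$ be the group generated by $F^{N-1}$ and the antipodal maps of the two spheres. In what follows, {\em invariant} means $G$-invariant. The stabilizer of $o$ in $G$ is $H=\mathrm{S}(\mathrm{O}(1)\times\mathrm{O}(1)\times\mathrm{O}(m))$. The $H$-modules $\ff_0,\dots,\ff_3$ are nontrivial, absolutely irreducible and pairwise inequivalent. To separate $\ff_1$ from $\ff_2$, note that an $\SO(m)$-map between them is a multiple of $E_{1j}\mapsto E_{2j}$, and this map anticommutes with the elements $\mathrm{diag}(1,-1,*)$ of $H$.

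Next we describe the tangent space. We identify $T_{e_1}\Sph$ with $\ff_1\oplus\ff_3$ by $Xe_1\mapsto\sqrt2X$, and $T_{e_2}\Sph$ with $\ff_2\oplus\ff_3$ by $Xe_2\mapsto-\sqrt2X$. These maps are $H$-equivariant isometries. Then $T_o\Mb$ becomes the subspace of
$$\ff^N=\bigoplus_{\al=0}^3\R^N\otimes\ff_\al$$
in which the component of type $\al$ is supported on the set $I_\al$, where
$$I_0=\{2,\dots,N-1\},\quad I_1=I_0\cup\{1\},\quad I_2=I_0\cup\{N\},\quad I_3=\{1,\dots,N\}.$$
We write $\delta_1,\dots,\delta_N$ for the standard basis of $\R^N$, and we put $r_1=r_N=1/2$ and $r_s=1$ for $s\in I_0$.

Given $(X_1,\dots,X_{N-1})\in\ff^{N-1}$, let $X_0$ be the component of $X_1$ in $\ff_0\oplus\ff_2$, and let $X_N$ be the component of $X_{N-1}$ in $\ff_0\oplus\ff_1$. The value at $o$ of the corresponding Killing field on $\Mb$ is the vector $Y$ with
\begin{equation}\label{2.4}
Y_s=\frac{X_s-X_{s-1}}{\sqrt{r_s}},\qquad 1\leq s\leq N.
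\end{equation}
Therefore $M$ is a hypersurface, and $T=T_oM$ is the orthogonal complement in $T_o\Mb$ of the unit vector
$$\nu=\sum_{s=1}^N\sqrt{\frac{r_s}{N-1}}\;\delta_s\otimes E_{12}.$$
The covariant derivative at $o$ of the same Killing field is the map $Z\mapsto([\bar X_s,Z_s])_s$, where
$$\bar X_1=X_0,\qquad\bar X_N=X_N,\qquad\bar X_s=\tfrac12(X_{s-1}+X_s)\quad\text{for }s\in I_0.$$
For $Y\in T$, equation \eqref{2.4} has a unique solution in which $X_1$ has no component of type $0$. To write it down, set $\theta(s,t)=1$ for $t<s$ and $\theta(s,t)=0$ for $t>s$. On the diagonal, set $\theta(1,1)=0$, $\theta(N,N)=1$, and $\theta(s,s)=1/2$ for $s\in I_0$. Then the components of type $\al$ satisfy $\bar X_s=\sum_tA_\al(s,t)Y_t$, where
\begin{equation}\label{2.5}
A_\al(s,t)=\theta(s,t)\sqrt{r_t}\quad(\al=0,1,3),\qquad A_2(s,t)=(\theta(s,t)-1)\sqrt{r_t}.
\end{equation}
Accordingly, for all $Y\in\ff^N$ we define a skew-symmetric operator $\La_Y$ on $\ff^N$, linear and $H$-equivariant in $Y$, by
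\begin{equation}\label{2.6}
\La_{\delta_t\otimes E_a}(\delta_s\otimes E_b)=A_\al(s,t)\,\delta_s\otimes[E_a,E_b],\qquad E_a\in\ff_\al.
\end{equation}
If $Y\in T$, then $\La_Y$ preserves $T_o\Mb$, and there it is the covariant derivative of a Killing field with value $Y$.

Let $g$ be the induced metric on $M$, let $\nabla$ be its Levi-Civita connection, and let $\Pi$ be the orthogonal projection of $\ff^N$ onto $T$. We identify an invariant tensor field with its value at $o$, and we always extend it to $\ff^N$ by inserting $\Pi$ in every argument. The Lie derivatives of an invariant tensor $\tau$ along our Killing fields vanish, so
\begin{equation}\label{2.7}
(\nabla_Y\tau)(Z_1,\dots,Z_k)=-\sum_{j=1}^k\tau(Z_1,\dots,\La_YZ_j,\dots,Z_k),\qquad Y,Z_j\in T.
\end{equation}

Finally, Schur's lemma has two consequences. First, {\em $M$ has no nonzero invariant vector fields}. In particular, for an orthonormal basis $\{Y_i\}$ of $T$,
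\begin{equation}\label{2.8}
\sum_i\Pi\La_{Y_i}Y_i=0.
\end{equation}
Second, an invariant $2$-tensor $h$, viewed as an endomorphism, acts on $\R^N\otimes\ff_\al$ as $h_\al\otimes\mathrm{Id}$ for an $N\times N$ matrix $h_\al=(h_\al(s,t))$. These four matrices are subject only to $h_\al=\Pi_\al h_\al\Pi_\al$. Here $\Pi_\al$ is the coordinate projection onto $I_\al$ for $\al\leq2$, and
$$\Pi_3(s,t)=\delta_{st}-\frac{\sqrt{r_sr_t}}{N-1}.$$

\section{The induced metric}\label{se3}

\subsection{The shape operator}
The unit normal field is invariant under $F^{N-1}$, so the shape operator is $SY=\La_Y\nu$. By \eqref{2.6}, $S$ vanishes on types $0$ and $3$. Up to a sign which does not depend on $j$, it maps $\R^{I_1}\otimes E_{1j}$ to $\R^{I_2}\otimes E_{2j}$ by the matrix
\begin{equation}\label{3.1}
\sigma(s,t)=\theta(s,t)\sqrt{\frac{r_sr_t}{2m(N-1)}},\qquad s\in I_2,\ t\in I_1.
\end{equation}
Being symmetric, it maps type $2$ back to type $1$ by the transposed matrix. Hence $\tr S=0$, and the multiplicity of every nonzero eigenvalue of $S^2$ is a multiple of $2m$. From $\tr S^2=2m\sum\sigma(s,t)^2$ we get
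\begin{equation}\label{3.2}
\frac N4\leq\frac{(N-2)(N-3)}{2(N-1)}\leq\tr S^2\leq N,\qquad\tr S^4\leq\frac{(\tr S^2)^2}{2m}.
\end{equation}

\subsection{Curvature}
Let $R$ and $\Rb$ be the curvature tensors of $M$ and $\Mb$, with the convention that $R(X,Y,Y,X)$ is the sectional curvature of an orthonormal pair. The Gauss equation reads
\begin{equation}\label{3.3}
R(X,Y,Z,Z')=\Rb(X,Y,Z,Z')+S(X,Z')S(Y,Z)-S(X,Z)S(Y,Z').
\end{equation}
Taking the trace gives
\begin{equation}\label{3.4}
\Ric_g=\tfrac14g-J-S^2,\qquad\text{where }J=\Rb(\cdot,\nu,\nu,\cdot).
\end{equation}
The tensor $J$ vanishes on types $0$ and $3$. Its other two matrices are diagonal, with entries between $0$ and $1/(4m(N-1))$.

The squared norm of the curvature tensor is $\dim\ff/16$ on $F$, and it is less than $1$ on $\Sph$. Thus $|\Rb|\leq m\sqrt N/4$. The part of \eqref{3.3} which is quadratic in $S$ has squared norm $2(\tr S^2)^2-2\tr S^4\geq(\tr S^2)^2$. Using \eqref{2.3} and \eqref{3.2}, we obtain
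$$|\Rm|\geq\frac N4-\frac{m\sqrt N}4,\qquad|\Ric|\leq\frac{m\sqrt N}{4}+\frac{N}{\sqrt{2m}}.$$
For $N=m^3$ this yields $|\Rm|\geq m^3/8$ and $|\Ric|\leq m^{5/2}$, while $\dim M\leq m^5$. Therefore
$$|\Rm|\geq\tfrac18(\dim M)^{1/10}\,|\Ric|.$$
After multiplying by flat tori, we conclude that $\kappa(n)\geq cn^{1/10}$ for all large $n$, with an absolute constant $c>0$.

We shall also need two particular planes, for arbitrary $m$ and $N$. For $j\geq3$ consider the orthonormal vectors
$$U_j=\frac1{\sqrt{N-2}}\sum_{s\in I_0}\delta_s\otimes E_{1j},\qquad V_j=\frac1{\sqrt{N-2}}\sum_{s\in I_0}\delta_s\otimes E_{2j}.$$
By \eqref{3.1}, we have $S(U_i,V_j)=\mu\delta_{ij}$, where
$$\mu^2=\frac{(N-2)^2}{8m(N-1)}\geq\frac N{12m}.$$
Put $P=(U_3+V_3)/\sqrt2$ and $P_\pm=(U_4\pm V_4)/\sqrt2$. The sectional curvature of $\Mb$ is nonnegative. It vanishes on the plane spanned by $P$ and $P_-$, because $E_{13}+E_{23}$ commutes with $E_{14}-E_{24}$. Hence \eqref{3.3} gives
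\begin{equation}\label{3.5}
R(P,P_+,P_+,P)\geq\frac N{12m},\qquad R(P,P_-,P_-,P)\leq-\frac N{12m}.
\end{equation}

\section{The Einstein metric}\label{se4}

We look for an invariant symmetric tensor $h$ such that $\gt=g+h$ has Einstein constant $1/4$. Set $\ell=1+\log N$. We write $A\prec B$ if $|A|\leq C\ell^{C}B$ for an absolute constant $C$. All estimates below are thus uniform in $m$, and they lose only powers of $\log N$.

\subsection{Construction of the metric}

\subsubsection{Weighted norms}
For indices in $\{1,\dots,N\}$ define
$$d(s,t)=1+|s-t|,\qquad d(q,s,t)=1+\max(q,s,t)-\min(q,s,t).$$
Then
\begin{equation}\label{4.1}
\sum_q\frac1{d(q,s,t)}\leq2\ell,\qquad\sum_{q,t}\frac1{d(q,s,t)^2}\leq8\ell.
\end{equation}
The first of these and the inequality $d(q,s,t)\leq d(q,q')+d(q',s,t)$ imply
\begin{equation}\label{4.2}
\sum_{q'}\frac1{d(q,q')\,d(q',s,t)}\leq\frac{4\ell}{d(q,s,t)}.
\end{equation}
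For an invariant $2$-tensor $k$ we set
$$|k|_\infty=\max_{\al,s,t}|k_\al(s,t)|,\qquad[k]=\max_{\al,s,t}d(s,t)|k_\al(s,t)|.$$
We have $[\Pi]\leq2$, and \eqref{4.2} with $s=t$ gives $[kk']\leq4\ell[k][k']$. The absolute row sums of $\Pi_\al$ are at most $3$. Hence multiplying a matrix by $\Pi_\al$ on both sides increases its largest entry by a factor of at most $9$.

The unknown $h$ will be measured in a finer norm. Define the weights
$$w_0(s,t)=w_1(s,t)=\max(s,t),\quad w_2(s,t)=N+1-\min(s,t),\quad w_3=\min(w_1,w_2),$$
which satisfy $d\leq w_\al\leq N$. Let $\|h\|$ be the largest value, over all $(s,t)$, of the five quantities
$$d\,|h_0|,\qquad w_1|h_1-h_0|,\qquad w_1|h_3-h_2|,\qquad w_2|h_2-h_0|,\qquad w_2|h_3-h_1|.$$
From the triangle inequality and the list \eqref{2.2}, we see that
\begin{equation}\label{4.3}
[h]\leq3\|h\|,\qquad\text{and}\qquad w_\al|h_\be-h_\ga|\leq2\|h\|\quad\text{whenever }p^\be_{\al\ga}\neq0.
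\end{equation}

\subsubsection{The linearized equation}
An invariant symmetric tensor has constant trace. Its divergence is an invariant vector field, hence zero. The formula for the first variation of the Ricci tensor \cite[1.174 and 1.180]{Be} therefore reduces to
$$2\,\Ric'_g(h)=\nabla^*\nabla h-2\mathring Rh+\Ric_g\circ h+h\circ\Ric_g,$$
where $(\mathring Rh)(X,Y)=\sum_{i}R(Y_i,X,Y,hY_i)$. We write
\begin{equation}\label{4.4}
2\,\Ric_{g+h}-\tfrac12(g+h)=2e+\cL h+\cN(h),
\end{equation}
where $e=-J-S^2$ by \eqref{3.4}, the term $\cN(h)$ is the nonlinear remainder, and
$$\cL h=\nabla^*\nabla h-2\mathring Rh+eh+he.$$
Equation \eqref{3.1} shows that
\begin{equation}\label{4.5}
|e|_\infty\leq\frac1m.
\end{equation}

Let us introduce the functions
$$\rho(s,t)=|s-t|-\tfrac12,\qquad u(s,t)=\min(s,t)-1,\qquad v(s,t)=N-\max(s,t).$$
They satisfy
\begin{equation}\label{4.6}
\rho=d-\tfrac32,\quad\rho+u=w_1-\tfrac32,\quad\rho+v=w_2-\tfrac32,\quad\rho+u+v=N-\tfrac32.
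\end{equation}
Define an operator $\cL_0$ on invariant symmetric tensors by
\begin{equation}\label{4.7}
\begin{aligned}
(\cL_0h)_0&=\rho\,h_0&&\text{on }I_0\times I_0,\\
(\cL_0h)_1&=\rho\,h_1+u\,(h_1-h_0)&&\text{on }I_1\times I_1,\\
(\cL_0h)_2&=\rho\,h_2+v\,(h_2-h_0)&&\text{on }I_2\times I_2,\\
(\cL_0h)_3&=(N-\tfrac32)h_3-\Pi_3(u\,h_2+v\,h_1)\Pi_3,
\end{aligned}
\end{equation}
where multiplication by $\rho$, $u$, $v$ is entrywise. We claim that
\begin{equation}\label{4.8}
|\cL h-\cL_0h|_\infty\prec\frac{\|h\|}m.
\end{equation}
During the proof, we call a term {\em negligible} if its entries are $\prec\|h\|/m$. By \eqref{3.1}, \eqref{4.1}, \eqref{4.3} and \eqref{4.5}, the products $eh$, $he$, $S^2h$, $hS^2$ and $ShS$ are negligible.

We begin with the rough Laplacian. Put $L_i=\Pi\La_{Y_i}\Pi$. Equations \eqref{2.7} and \eqref{2.8} give
$$\nabla^*\nabla h=-\sum_i[L_i,[L_i,h]].$$
Since $\La_{Y_i}$ preserves $T\oplus\R\nu$ and $\La_{Y_i}\nu=SY_i$, we have $\sum_iL_i^2=\sum_i\Pi\La_{Y_i}^2\Pi+S^2$. Now set $B_\al=A_\al\Pi_\al A_\al^T$ and
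$$\rho_\al(s,t)=B_\al(s,s)+B_\al(t,t)-2B_\al(s,t).$$
Using \eqref{2.1} and \eqref{2.6}, we find that the $\be$-th matrix of $\nabla^*\nabla h+S^2h+hS^2$ is
\begin{equation}\label{4.9}
\Pi_\be\Big(\sum_{\al,\ga}p^\be_{\al\ga}\big(\rho_\al\,h_\be+2B_\al\,(h_\be-h_\ga)\big)\Big)\Pi_\be,
\end{equation}
where the products inside the sum are entrywise.

From \eqref{2.5} we get $0\leq\rho_\al\leq d$ and $|B_\al|\leq w_\al$. For $\al=3$, the second bound uses $A_3\Pi_3=A_2\Pi_3$. By \eqref{4.3}, the expression multiplying each nonzero $p^\be_{\al\ga}$ in \eqref{4.9} is at most $7\|h\|$ in absolute value. Up to a negligible error, we may thus replace the numbers \eqref{2.2} by their limits as $m\to\infty$. For $\be=0,1,2,3$, the sum in \eqref{4.9} then becomes, respectively,
\begin{equation}\label{4.10}
\begin{gathered}
\rho_0h_0,\qquad\tfrac12(\rho_0+\rho_1)h_1+B_1(h_1-h_0),\qquad\tfrac12(\rho_0+\rho_2)h_2+B_2(h_2-h_0),\\
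\tfrac12(\rho_1+\rho_2)h_3+B_1(h_3-h_2)+B_2(h_3-h_1).
\end{gathered}
\end{equation}
The entries of the matrices $B_\al$ which occur here are as follows:
$$
\begin{array}{c|cccc}
&(s,t),\ s<t&(1,1)&(s,s),\ s\in I_0&(N,N)\\ \hline
B_0&\max(s-\frac32,0)&0&s-\frac74&N-2\\[2pt]
B_1&s-1&0&s-\frac54&N-\frac32\\[2pt]
B_2&N-t&N-\frac32&N-s-\frac14&0
\end{array}
$$
Substituting these values, we see that for $s\neq t$ in $I_\be$ the expressions \eqref{4.10} agree with those in \eqref{4.7}, taken before the projections $\Pi_3$ are applied.

The curvature term accounts for the diagonal. We have $\tr(Sh)=0$, because $S$ interchanges types $1$ and $2$. By \eqref{3.3}, $\mathring Rh$ therefore differs from the restriction to $T$ of the corresponding tensor of $\Mb$ only by the negligible term $ShS$. As $\Mb$ is a product, the latter tensor has only diagonal entries. For $s\in I_0$ they equal $\frac14\sum_{\al,\ga}p^\be_{\al\ga}h_\ga(s,s)$. Up to negligible terms, their contributions to $-2\mathring Rh$ for $\be=0,1,2,3$ are thus
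$$-\tfrac12h_0,\qquad-\tfrac14(h_0+h_1),\qquad-\tfrac14(h_0+h_2),\qquad-\tfrac14(h_1+h_2).$$
On a sphere factor, the operator is $k\mapsto((\tr k)\,\mathrm{Id}-k)/(4m)$. Up to negligible terms, it contributes $-\frac12h_1(1,1)$ to the $(1,1)$ entry for $\be=1,3$, and $-\frac12h_2(N,N)$ to the $(N,N)$ entry for $\be=2,3$. Adding these contributions to \eqref{4.10}, we obtain the diagonal entries in \eqref{4.7}. For example, if $\be=1$ and $s\in I_0$, then
$$(s-\tfrac54)(h_1-h_0)-\tfrac14(h_0+h_1)=-\tfrac12h_1+(s-1)(h_1-h_0).$$
This proves \eqref{4.8}.

\subsubsection{Inverting the principal part}
We show next that $\cL_0$ is invertible and that
\begin{equation}\label{4.11}
\|\cL_0^{-1}z\|\prec|z|_\infty.
\end{equation}
Let $z$ be an invariant symmetric tensor with $|z|_\infty\leq1$. Every positive integer $j$ satisfies $|j-\frac32|\geq j/4$. By \eqref{4.6}, the first three equations of $\cL_0h=z$ therefore have the unique solution
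$$h_0=\frac{z_0}\rho,\qquad h_1-h_0=\frac{z_1-\rho h_0}{w_1-\frac32},\qquad h_2-h_0=\frac{z_2-\rho h_0}{w_2-\frac32}.$$
These formulas hold for all $(s,t)$, since both sides of each vanish outside the relevant set $I_\al\times I_\al$. They give
\begin{equation}\label{4.12}
d\,|h_0|\leq4,\qquad w_1|h_1-h_0|\leq8,\qquad w_2|h_2-h_0|\leq8,
\end{equation}
and in particular $d\,|h_1|\leq12$ and $d\,|h_2|\leq12$. Put $k=uh_2+vh_1$. The last equation has the unique solution
$$h_3=\frac{z_3+\Pi_3k\Pi_3}{N-\frac32}.$$
Since $|k|\leq12N/d$, the formula for $\Pi_3$ and \eqref{4.1} show that the entries of $\Pi_3k\Pi_3-k$ are $\prec1$. Moreover, by \eqref{4.6} and \eqref{4.12},
$$\big|k-(N-\tfrac32)h_1\big|=\big|u(h_2-h_1)-\rho h_1\big|\leq8\Big(1+\frac{w_1}{w_2}\Big)+12\leq\frac{28N}{w_2}.$$
It follows that $w_2|h_3-h_1|\prec1$. In the same way, the identity $k-(N-\frac32)h_2=v(h_1-h_2)-\rho h_2$ gives $w_1|h_3-h_2|\prec1$. Together with \eqref{4.12}, this proves \eqref{4.11}.

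\subsubsection{The nonlinear terms}
We call a $3$-tensor $\tau$ on $\ff^N$ {\em admissible} if it has the form
$$\tau(\delta_q\otimes E_a,\delta_s\otimes E_b,\delta_t\otimes E_c)=f_{abc}\,\tau_{\al\be\ga}(q,s,t),$$
where $\al,\be,\ga$ are the types of $E_a,E_b,E_c$. We let $[\tau]$ be the maximum of $d(q,s,t)|\tau_{\al\be\ga}(q,s,t)|$ over all indices and all types with $p^\be_{\al\ga}\neq0$. Permuting the arguments preserves admissibility and the norm. By \eqref{4.2}, inserting an invariant endomorphism $k$ into one argument preserves admissibility and multiplies the norm by at most $4\ell[k]$.

We first show that $\nabla h$ is admissible and that
\begin{equation}\label{4.13}
[\nabla h]\prec\|h\|.
\end{equation}
By \eqref{2.6} and \eqref{2.7}, the tensor $\nabla h$ is obtained by inserting $\Pi$ into all three arguments of the admissible tensor with coefficients
$$\tau_{\al\be\ga}(q,s,t)=A_\al(t,q)\,h_\be(s,t)-A_\al(s,q)\,h_\ga(s,t).$$
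If $\al=3$ and $w_1(s,t)>w_2(s,t)$, we replace $A_3$ by $A_2$ in this formula. As a function of $q$, the coefficient changes by a multiple of $\sqrt{r_q}$, and this change is annihilated by $\Pi_3$. Now we use \eqref{4.3} in three cases.
\begin{itemize}
\item[(i)] If $\min(s,t)\leq q\leq\max(s,t)$, then the coefficient is bounded by $6\|h\|/d(s,t)$, and $d(s,t)=d(q,s,t)$.
\item[(ii)] If $q<\min(s,t)$, then the two values of $A_\al$ coincide. The coefficient either vanishes or is bounded by $2\|h\|/w_1(s,t)$, and $w_1(s,t)\geq d(q,s,t)$.
\item[(iii)] If $q>\max(s,t)$, then the same holds with $w_2$ in place of $w_1$.
\end{itemize}
Thus $[\tau]\leq6\|h\|$, and \eqref{4.13} follows because $[\Pi]\leq2$.

Next, let $\tau,\tau'$ be admissible invariant tensors on $M$, and consider the contractions
\begin{align*}
(\Div\tau)(X,Y)&=\sum_i(\nabla_{Y_i}\tau)(X,Y,Y_i),\\
(\tau*\tau')(X,Y)&=\sum_{i,j}\tau(X,Y_j,Y_i)\,\tau'(Y,Y_i,Y_j).
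\end{align*}
We claim that
\begin{equation}\label{4.14}
|\Div\tau|_\infty\prec[\tau],\qquad|\tau*\tau'|_\infty\prec[\tau][\tau'].
\end{equation}
Indeed, for $X,Y\in T$, equations \eqref{2.7} and \eqref{2.8} give
$$(\Div\tau)(X,Y)=-\sum_i\big(\tau(\La_{Y_i}X,Y,Y_i)+\tau(X,\La_{Y_i}Y,Y_i)\big).$$
Our tensors vanish on $T^\perp$, so in both contractions we may sum over the basis $\delta_q\otimes E_a$ of $\ff^N$. Evaluate the resulting expressions at $X=\delta_s\otimes E_b$ and $Y=\delta_t\otimes E_b$. By \eqref{2.1}, the sums over the Lie algebra indices are averages. Since $|A_\al|\leq1$, the remaining sums are bounded by \eqref{4.1}, and we obtain at most $4\ell[\tau]$ and $8\ell[\tau][\tau']$, respectively. Inserting $\Pi$ costs a factor of at most $9$, which proves \eqref{4.14}.

Suppose now that $\|h\|,\|h'\|\leq1/(24\ell)$. The absolute row sums of the matrices $h_\al$ are then at most $1/4$, so $\gt=g+h$ is a metric with
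\begin{equation}\label{4.15}
\tfrac12g\leq\gt\leq2g.
\end{equation}
On $T$ we write $(1+h)^{-1}=1+k(h)$, where $k(h)=\sum_{j\geq1}(-h)^j$. Summing the series gives
\begin{equation}\label{4.16}
[k(h)]\leq6\|h\|,\qquad[k(h)-k(h')]\leq12\|h-h'\|.
\end{equation}
Let $\Gamma$ be the difference of the Levi-Civita connections of $\gt$ and $g$, with its upper index lowered by $g$ and placed last. Then $\Gamma(X,Y,Z)=\Gamma_0(X,Y,Z+k(h)Z)$, where
$$2\,\Gamma_0(X,Y,Z)=(\nabla_Xh)(Y,Z)+(\nabla_Yh)(X,Z)-(\nabla_Zh)(X,Y).$$
By \eqref{4.13} and \eqref{4.16}, both tensors are admissible, and
\begin{equation}\label{4.17}
[\Gamma]\prec\|h\|.
\end{equation}
The traces of $\Gamma$ are invariant $1$-forms, so they vanish. The usual formula for the difference of two Ricci tensors thus reduces to $\Ric_{\gt}-\Ric_g=\Div\Gamma-\Gamma*\Gamma$. Its linear part is $\Div\Gamma_0$, and hence
$$\cN(h)=2\Div(\Gamma-\Gamma_0)-2\,\Gamma*\Gamma.$$
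Here $\Gamma_0$ is linear in $h$, and $\Gamma-\Gamma_0$ is bilinear in $h$ and $k(h)$. From \eqref{4.13}, \eqref{4.14} and \eqref{4.16} we conclude that
\begin{equation}\label{4.18}
|\cN(h)-\cN(h')|_\infty\prec(\|h\|+\|h'\|)\,\|h-h'\|.
\end{equation}

\subsubsection{Solution of the Einstein equation}
Choose $K=C\ell^C\geq24\ell$ larger than the implicit factors in \eqref{4.8}, \eqref{4.11} and \eqref{4.18}, and assume that $m\geq20K^3$. By \eqref{4.4}, the metric $g+h$ has Einstein constant $1/4$ exactly when $h$ is a fixed point of the map
$$\Phi(h)=-\cL_0^{-1}\big(2e+(\cL-\cL_0)h+\cN(h)\big).$$
Consider the ball $\|h\|\leq4K/m$, whose radius is less than $1/(24\ell)$. On this ball, the Lipschitz constant of $\Phi$ is at most
$$\frac{K^2}m+K^2\cdot\frac{8K}m\leq\frac12.$$
Moreover, $\|\Phi(0)\|\leq2K/m$ by \eqref{4.5}. Therefore $\Phi$ maps the ball into itself and has a fixed point $h$ there. We have obtained an invariant metric $\gt=g+h$ with
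\begin{equation}\label{4.19}
\Ric_{\gt}=\tfrac14\gt,\qquad\|h\|\prec\frac1m,\qquad[\Gamma]\prec\frac1m,
\end{equation}
where the last estimate comes from \eqref{4.17}.

\subsection{Curvature}
It remains to check that the large sectional curvatures in \eqref{3.5} survive the perturbation. We call a vector of $\ff^N$ {\em spread} if it has the form $\varphi\otimes E_a$ with $\max_s|\varphi_s|\leq2/\sqrt N$. The vectors $U_j$ and $V_j$ are spread.

Recall that the bracket of two basis vectors is zero or $\pm(2m)^{-1/2}$ times a basis vector. Hence \eqref{2.6}, \eqref{4.1} and \eqref{4.19} imply the following for spread vectors $X,Y,Z$.
\begin{itemize}
\item[(a)] $\La_XY$ is a spread vector multiplied by a scalar $\prec\sqrt{N/m}$.
\item[(b)] The vector $\Gamma(X,Y)$ dual to $\Gamma(X,Y,\cdot)$ is a spread vector multiplied by a scalar $\prec m^{-1}\sqrt{N/m}$. In particular, $\Gamma(X,Y,Z)\prec m^{-1}\sqrt{N/m}$.
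\item[(c)] $hX$ is a spread vector multiplied by a scalar $\prec m^{-1}$.
\end{itemize}
The curvature tensor $\tilde R$ of $\gt$ satisfies
\begin{align*}
\tilde R(X,Y)Z-R(X,Y)Z&=(\nabla_X\Gamma)(Y,Z)-(\nabla_Y\Gamma)(X,Z)\\
&\quad+\Gamma(X,\Gamma(Y,Z))-\Gamma(Y,\Gamma(X,Z)).
\end{align*}
Let $X,Y,Z,Z'\in T$ be spread. Using \eqref{2.7}, (a) and (b), we get
$$g(\tilde R(X,Y)Z,Z')-R(X,Y,Z,Z')\prec\frac N{m^2}.$$
Equations \eqref{3.1} and \eqref{3.3} also give $R(X,Y,Z,Z')\prec N/m$. By (c), we can apply both estimates with $hZ'$ in place of $Z'$, gaining a factor $1/m$. It follows that
\begin{equation}\label{4.20}
\gt(\tilde R(X,Y)Z,Z')-R(X,Y,Z,Z')\prec\frac N{m^2}.
\end{equation}
By multilinearity, \eqref{4.20} holds also for $(X,Y,Z,Z')=(P,P_\pm,P_\pm,P)$.

Now let $m\geq(C_0\log N)^{C_0}$ with a sufficiently large absolute constant $C_0$. Then $m\geq20K^3$, and for these two quadruples the left-hand side of \eqref{4.20} is at most $N/(24m)$ in absolute value. By \eqref{4.15}, the squared $\gt$-area of the parallelogram spanned by $P$ and $P_\pm$ is at most $4$. Comparing with \eqref{3.5}, we see that the two planes have $\gt$-sectional curvatures at least $N/(96m)$ and at most $-N/(96m)$, respectively. This proves \eqref{1.2}.

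Finally, let $n$ be large and set
$$m=\lceil(C_0\log n)^{C_0}\rceil,\qquad N=\lfloor n/m^2\rfloor.$$
Then \eqref{1.2} applies, and $\dim M_{m,N}\leq n-2$ by \eqref{2.3}. The universal cover of $(M_{m,N},\gt)$ is homogeneous, and it is compact by Myers' theorem. We multiply it by the round sphere of dimension $n-\dim M_{m,N}$ with Einstein constant $1/4$. The result is a compact simply connected homogeneous Einstein $n$-manifold with $\scal=n/4$. It has sectional curvatures of both signs whose absolute values are at least
$$\frac N{100m}\geq\frac n{200m^3}.$$
This establishes \eqref{1.3}, and with it the bounds \eqref{1.4}.

\end{document}
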